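\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mult}{Mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Flag}{\mathfrak{Flag}}
\newcommand{\Hall}{\mathrm{Hall}}
\newcommand{\sst}{\mathrm{ss}}
\let\wh=\widehat
\let\wt=\widetilde

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
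\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Tropical disk counts from triangular factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheung and Mandel which computes the DT-invariants of a quiver with genteel potential by counting tropical ribbons. The invariants are the middle factors in the triangular factorizations of one group element, hence Lie polynomials in the initial data, and we show that the tropical counts are the polarizations of these polynomials. No perturbed or auxiliary scattering diagram is constructed. Beyond the results needed to state the theorem, the proof uses only the Baker-Campbell-Hausdorff formula and linear algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Intro}

In \cite{Bri17}, Bridgeland assembled the DT-invariants of a quiver with potential into a consistent scattering diagram. Combining this with the perturbation method of \cite{GPS,FS,Man}, Cheung-Mandel \cite{CM} expressed these invariants, for genteel potentials, as counts of tropical ribbons weighted by spaces of composition series. We prove their formula without perturbing or completing any scattering diagram, and without any verification of consistency.

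\subsection{The tropical ribbon formula}\label{Statement}

Throughout, $Q$ is a finite quiver with vertex set $Q_0$, having no loops and no oriented $2$-cycles, and $W$ is a finite potential on $Q$. Write $N=\Z^{Q_0}$, with standard basis $\{e_i\}$, write $N^+$ for the set of nonzero dimension vectors, and put $M_\R=\Hom(N,\R)$. If $a_{ij}$ arrows go from $i$ to $j$, set $B(e_i,e_j)=a_{ji}-a_{ij}$, and let $p^*(n)=B(\cdot,n)\in M_\R$. A point $\theta\in M_\R$ is \textbf{general} if the sublattice of $N$ on which it vanishes has rank at most $1$.

The $\theta$-semistable representations of $(Q,W)$ define an element $1_{\sst}(\theta)$ of the completed motivic Hall algebra. Its logarithm lies in the completion of an $N^+$-graded Lie algebra $\g^{\Hall}$, cf.\ \S\ref{HallSect}. An $N^+$-graded Lie algebra $\g$ is \textbf{skew-symmetric} if $B(m,n)=0$ implies $[\g_m,\g_n]=0$, and we consider any skew-symmetric quotient $\II^{\ii}:\g^{\Hall}\to\g^{\ii}=\g^{\Hall}/\ii$ by a graded ideal. The main examples are the quantum integration map $\II_t$ and its classical limit. For these, $\II^{\ii}(\log 1_{\sst}(\theta))$ records the quantum and the classical DT-invariants.

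On the tropical side, let $\ww=(w_se_{i_s})_{s\in S}$ be an unordered list of positive multiples of basis vectors, and let $\Aut(\ww)$ be its symmetry group. Consider tropical disks in $M_\R$ which end near $\theta$ and have, for each $s$, an unbounded edge of weighted direction $w_sp^*(e_{i_s})$ lying in a small generic translate of $e_{i_s}^\perp$. Let $\wh\TT_\ww(\theta)$ be the set of their types, equipped with ribbon structures. A ribbon $\wh\tau$ has a sign $\nu(\wh\tau)$, and it orders $S$. The composition series whose simple factors occur in that order define a Hall algebra element $\Flag(\wh\tau)$. See \S\ref{Disks} and \S\ref{MainSect} for the precise definitions. Finally, with $q=t^2$ the class of the affine line, put
\[
R_k=\frac{(-1)^{k-1}}{k(q^k-1)},\qquad R_\ww=\prod_{s\in S}R_{w_s}.
\]

\begin{thm}[{\cite[Thms.\ 1.1 and 4.10]{CM}}]\label{Main}
Let $\g^{\ii}$ be a skew-symmetric quotient of $\g^{\Hall}$ over which $(Q,W)$ is genteel (cf.\ \S\ref{HallSect}). For every general $\theta\in M_\R$, and for any generic choice of constraints for each $\ww$,
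\[
\II^{\ii}(\log 1_{\sst}(\theta))=\sum_{\ww}\frac{1}{|\Aut(\ww)|}\sum_{\wh\tau\in\wh\TT_\ww(\theta)}\nu(\wh\tau)\,\II^{\ii}\bigl(R_\ww\Flag(\wh\tau)\bigr).
\]
\end{thm}

\subsection{Tropical counts as polarizations}

A consistent scattering diagram is encoded by one group element $\gamma$. Every $x\in M_\R$ splits $\gamma$ into an $x$-positive, an $x$-null and an $x$-negative factor, and the logarithm $f(x)$ of the middle factor is the scattering function at $x$ when $x$ is general. In each degree, $f(x)$ is a universal Lie polynomial in the initial data. Like any polynomial, it is recovered from its polarizations, and this is the source of the factors $1/|\Aut(\ww)|$.

The polarization indexed by $\ww$ is again a middle factor, for a Lie algebra graded by the subsets of $S$. It therefore extends to a piecewise constant function on a hyperplane in $\R^S$, and choosing constraints amounts to choosing a point at which to evaluate this function. Along a suitable ray the function jumps by single commutators and is eventually zero. Adding up the jumps gives the recursion which builds a tropical disk from its two branches.

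\subsection{Relation to earlier work}

We know of three earlier routes to formulas of this kind. The proof in \cite[\S4.4]{CM} follows \cite{GPS,CPS,FS,Man}. It splits the initial walls using nilpotent parameters, translates the pieces, and builds a new diagram by adding a wall at each collision. That this process ends in a consistent diagram is quoted from \cite[\S3.2]{Man}. The proof then passes to the asymptotic diagram, uses the uniqueness of consistent completions, and shows by a symmetry argument that the constraints do not matter. Leung-Ma-Young \cite{LMY} instead obtain tropical disks from the asymptotic analysis of a Maurer-Cartan equation.

The closest work is the proof by Arg\"uz-Bousseau \cite{AB22} of the flow tree formulas conjectured in \cite{AP,Moz}; see \cite{AB23} for the passage from flow trees to tropical curves. They construct an auxiliary consistent diagram in $\R^S$ and prove a comparison with the original diagram. They then embed generic flow trees in its walls and apply consistency around the joints that these trees meet.

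We take from \cite{AB22} the plan of working in $\R^S$ and flowing from the root, and from \cite{GPS} the square-zero variables. The factorization and its initial data are due to Kontsevich-Soibelman \cite{KS}, cf.\ \cite[Thms.\ 1.17 and 1.21]{GHKK} and \cite[\S3]{Bri17}. Universal Lie polynomials for wall-crossing go back to \cite{Joy}, and the commutator jump is the primitive wall-crossing formula of \cite{DM}. The fact that initial data can be read off at $p^*(n)$ itself, rather than at a nearby general point, appears in \cite{Moz}.

Our simplification comes from running the entire argument on $f$, which, unlike a scattering function, is defined at every point, joints included. The auxiliary diagram is then replaced by a single group element. The comparison between $M_\R$ and $\R^S$ reduces to reading one factorization in two gradings. All of the local analysis, whether at a joint, at infinity, or near $\theta$, is supplied by the short Lemma \ref{Local}. Independence of the constraints needs no separate argument.

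\subsection{Outline of the paper}

In \S\ref{Background} we recall the notions which enter the statement of Theorem \ref{Main}. In \S\ref{FactorSect} we prove the three facts about factorizations that we need. In \S\ref{TropSect} we express $f(\theta)$ as a count of tropical disks (Theorem \ref{TropThm}) and deduce Theorem \ref{Main}.

\section{Scattering diagrams and Hall algebras}\label{Background}

\subsection{Preliminaries on scattering diagrams}

Let $\g$ be a skew-symmetric $N^+$-graded Lie algebra over $\Q$. A \textbf{wall} $(\dd,g_\dd)$ consists of a closed rational polyhedral cone $\dd\subset M_\R$ spanning $n_\dd^\perp$, for some primitive $n_\dd\in N^+$, and an element $g_\dd\in\prod_{k\geq1}\g_{kn_\dd}$. It is \textbf{incoming} if $p^*(n_\dd)\in\dd$. A \textbf{scattering diagram} $\DD$ is a collection of walls, only finitely many of which contribute to any given degree. For general $\theta$ we put $g_{\theta,\DD}=\sum_{\dd\ni\theta}g_\dd$.

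Take a path which crosses the walls transversely, avoiding their boundaries and the intersections of non-parallel walls. Its \textbf{path-ordered product} is formed by multiplying on the left by $\exp(g_\dd)$ whenever the path crosses $\dd$ with $n_\dd$ decreasing, and by $\exp(-g_\dd)$ whenever it crosses with $n_\dd$ increasing. The diagram is \textbf{consistent} if these products depend only on the endpoints. Diagrams with the same path-ordered products are \textbf{equivalent}. They have the same elements $g_{\theta,\DD}$, as one sees from short paths through $\theta$.

\subsection{The Hall algebra and genteel potentials}\label{HallSect}

We use the conventions of \cite[\S2 and \S3.2]{CM}. Let $\MM$ be the stack of representations of $(Q,W)$. The motivic Hall algebra is spanned over $\C(t)$ by classes of stacks over $\MM$, and its product parametrizes extensions, the first factor being the subobject. Let $H_{\mathrm{reg}}$ be the span of the classes of varieties over $\MM$, with coefficients in $\C[t^{\pm1}][(1+q+\dots+q^k)^{-1}:k\geq1]$. Then $\g^{\Hall}$ is the positive-degree part of $(t-t^{-1})^{-1}H_{\mathrm{reg}}$, under the commutator. A representation is $\theta$-semistable if $\theta$ vanishes on its dimension vector and is nonpositive on those of its subrepresentations.

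The definition of genteelness rests on the following theorem, which we state after applying $\II^{\ii}$.

\begin{thm}[{\cite[Thm.\ 6.5]{Bri17}}]\label{BriThm}
There is a consistent scattering diagram $\DD^{\ii}$ over $\g^{\ii}$ such that $g_{\theta,\DD^{\ii}}=\II^{\ii}(\log 1_{\sst}(\theta))$ for all general $\theta$.
\end{thm}

Let $\delta_{ki}$ be the class of the component of $\MM$ with dimension vector $ke_i$. Let $\kappa_i=(q-1)\delta_{1i}$, which is the class of a point mapping to the simple representation at $i$. One calls $(Q,W)$ \textbf{genteel over $\g^{\ii}$} if $\DD^{\ii}$ is equivalent to a diagram whose incoming walls are exactly
\begin{equation}\label{Incoming}
\Bigl(e_i^\perp,\ \II^{\ii}\bigl(\log\textstyle\sum_{k\geq0}\delta_{ki}\bigr)\Bigr),\qquad i\in Q_0.
\end{equation}

These functions are computed in the standard way. As $Q$ has no loops, a representation of dimension vector $ke_i$ is just a vector space, so $\delta_{1i}^k$ is $\delta_{ki}$ times the class of the variety of complete flags in $\C^k$. Thus $\kappa_i^k=\prod_{j=1}^k(q^j-1)\,\delta_{ki}$, and $\sum_k\delta_{ki}=\Psi(\kappa_i)$ for $\Psi(X)=\sum_kX^k/\prod_{j=1}^k(q^j-1)$. Taking logarithms in $\Psi(qX)=(1+X)\Psi(X)$ gives
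\begin{equation}\label{Dilog}
\log\sum_{k\geq0}\delta_{ki}=\sum_{k\geq1}R_k\kappa_i^k.
\end{equation}

\section{Scattering diagrams from factorizations}\label{FactorSect}

\subsection{Triangular factorizations}

Let $\Lambda=\Z^I$, with $I$ finite, carry a skew-symmetric form $B$. Define $\Lambda^+$ and $p^*$ as for $N$, and write $m<n$ if $m,n-m\in\Lambda^+$. Let $\g$ be a skew-symmetric $\Lambda^+$-graded Lie algebra over $\Q$. All of our identities can be checked modulo large degrees, so from now on we assume that only finitely many $\g_n$ are nonzero. Then $G=\exp\g$ is a group under the Baker-Campbell-Hausdorff (BCH) formula.

For $x\in\Hom(\Lambda,\R)$, let $\g_+(x)$, $\g_0(x)$ and $\g_-(x)$ be the subalgebras spanned by the $\g_n$ with $x(n)$ positive, zero and negative, respectively. Given $\gamma\in G$, consider the equation
\begin{equation}\label{Factor}
\gamma=\exp(f^+)\exp(f)\exp(f^-),\qquad f^\pm\in\g_\pm(x),\quad f\in\g_0(x).
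\end{equation}
By BCH, its degree $n$ part says that $(\log\gamma)_n$ is $f^+_n+f_n+f^-_n$ plus brackets of components of degrees $m<n$. Exactly one of $f_n^+,f_n,f_n^-$ is allowed to be nonzero, so by induction \eqref{Factor} has a unique solution. We denote its middle term by $f(x)$, or by $f^\gamma(x)$. The induction also shows that, for $x\in n^\perp$,
\begin{equation}\label{Triangular}
f_n(x)=(\log\gamma)_n+\bigl(\text{a Lie polynomial in the $(\log\gamma)_m$ with $m<n$}\bigr),
\end{equation}
where the polynomial depends only on $n$ and on the signs of $x(m)$ for $m<n$.

The \textbf{initial data} of $\gamma$ is $\alpha=\sum_n\alpha_n\in\g$, where $\alpha_n=f_n(p^*(n))$.

\begin{lem}\label{Universal}
Every $\alpha\in\g$ is the initial data of a unique $\gamma\in G$. Moreover, $f^\gamma(x)=P_x(\alpha)$ for a Lie series $P_x$ in the components $\alpha_n$ which depends only on $\Lambda$, $B$ and $x$.
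\end{lem}
\begin{proof}
Since $p^*(n)\in n^\perp$, \eqref{Triangular} applies to each $\alpha_n$. The resulting triangular system has a unique solution $\log\gamma$, whose components are universal Lie polynomials in the $\alpha_n$. Now substitute these into \eqref{Triangular}.
\end{proof}

\begin{lem}\label{Local}
Fix $\gamma\in G$ and $y\in\Hom(\Lambda,\R)$, and let $x$ be sufficiently close to $y$.
\begin{enumerate}
\item We have $f(x)\in\g_0(y)$, and there are $Y^\pm\in\g_\pm(x)\cap\g_0(y)$ such that
\[
\exp f(y)=\exp(Y^+)\exp(f(x))\exp(Y^-).
\]
\item Suppose that $x,y\in n^\perp$, and that $B(m,n)=0$ for all $m\in\Lambda^+$ with $y(m)=0$. Then $f_n(x)=f_n(y)$. In particular, $f_n(x)=\alpha_n$ for all $x\in n^\perp$ close to $p^*(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x$ close to $y$ we have $\g_\pm(y)\subset\g_\pm(x)$. Factor $\exp f(y)$ with respect to $x$ inside $\exp\g_0(y)$, and insert the result into the factorization of $\gamma$ at $y$. This gives the factorization of $\gamma$ at $x$, which proves (1).

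For (2), take the degree $n$ part of (1). We have $Y_n^\pm=0$. Each bracket term lies in a sum of spaces $[\g_m,\g_{n-m}]$ with $y(m)=0$, and these vanish because $B(m,n-m)=B(m,n)=0$.
\end{proof}

\subsection{The group element of a consistent diagram}

We now take $\Lambda=N$.

\begin{lem}\label{ScatFactor}
Let $\DD$ be a consistent scattering diagram over $\g$, and let $\gamma$ be its path-ordered product from the positive orthant of $M_\R$ to the negative orthant. Then $g_{\theta,\DD}=f^\gamma(\theta)$ for all general $\theta$. If the incoming walls of $\DD$ are $(e_i^\perp,g_i)$, $i\in Q_0$, then the initial data of $\gamma$ is $\sum_ig_i$.
\end{lem}
\begin{proof}
We may assume that $\theta(n)=0$ for some $n\in N^+$, since otherwise both sides are zero. Let $\rho=(1,\dots,1)\in M_\R$. Every point $\theta+r\rho$ is general. Otherwise it would vanish on some $m\neq0$ with $\rho(m)=0$, and then $\theta$ would vanish on the independent vectors $m$ and $n$. We can therefore compute $\gamma$ along this line, with $r$ decreasing. A wall crossed at $r$ satisfies $\theta(n_\dd)=-r\rho(n_\dd)$. So the walls with $r<0$, $r=0$ and $r>0$ contribute, from left to right, the three factors in \eqref{Factor} for $x=\theta$.

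For the second claim, fix $n\in N^+$ and take a general $\theta\in n^\perp$ close to $p^*(n)$. By Lemma \ref{Local}(2) and the first claim, $\alpha_n$ is the degree $n$ part of $g_{\theta,\DD}$. Walls are closed, so a wall in $n^\perp$ which is not incoming misses $\theta$. Hence only the walls $(e_i^\perp,g_i)$ contribute.
\end{proof}

\section{Factorizations in terms of tropical disks}\label{TropSect}

\subsection{Tropical disks and their multiplicities}\label{Disks}

A \textbf{weight vector} is a nonempty finite family $\ww=(n_s)_{s\in S}$ in $N^+$, and $\Aut(\ww)$ is the group of permutations of $S$ which preserve $s\mapsto n_s$. Sums over $\ww$ are taken up to relabelling. The weight vectors of \S\ref{Statement} are those with $n_s=w_se_{i_s}$. For $J\subset S$, write $n_J=\sum_{s\in J}n_s$.

A \textbf{tropical disk} of degree $\ww$ is a map $h:\Gamma\to M_\R$, affine on edges, from a weighted tree with no bivalent vertices, one univalent vertex $V_\infty$, and unbounded edges $E_s$ for $s\in S$. The edge $E_s$ has outgoing weighted direction $p^*(n_s)$, and the weighted directions at each vertex other than $V_\infty$ sum to zero. Let $E_J$ denote the edge through which exactly the $E_s$ with $s\in J$ are reached from $V_\infty$. Balancing says that $E_J$, oriented away from $V_\infty$, has weighted direction $p^*(n_J)$.\footnote{We let $h$ contract $E_J$ if $p^*(n_J)=0$. By the non-degeneracy in Theorem \ref{TropThm}, this affects only disks with a single edge. In Theorem \ref{Main} it matters only if $Q$ has an isolated vertex, where the convention is needed to account for the corresponding initial wall.} So the \textbf{type} $\tau$ of the disk is just a rooted tree with leaf set $S$. If $|S|>1$, cutting $\tau$ at the vertex adjacent to $V_\infty$ leaves at least two smaller types, its \textbf{branches}, whose leaf sets partition $S$.

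The \textbf{constraints} for $\ww$ are hyperplanes $A_s=\{x\in M_\R:x(n_s)=c_s\}$. They are \textbf{generic} if $c=(c_s)\in\R^S$ avoids a finite union of hyperplanes which depends only on $\ww$ and is specified in \S\ref{Cones}. Let $\TT_\ww(\theta)$ consist of those $\tau$ such that, for each $\epsilon>0$ and all sufficiently small $\delta>0$, some disk of type $\tau$ has $h(E_s)\subset\delta A_s$ for all $s$ and has $h(V_\infty)$ within $\epsilon$ of $\theta$.

Call $\tau$ \textbf{non-degenerate} if each vertex other than $V_\infty$ has exactly three edges $E_K$, $E_L$, $E_{K\sqcup L}$, and these satisfy $B(n_K,n_L)\neq0$. Given $\alpha\in\g$, the \textbf{multiplicity} of such a type is $\alpha_{n_s}$ if $\tau$ is the single edge $E_s$. Otherwise it is
\[
\Mult(\tau)=[\Mult(\tau_K),\Mult(\tau_L)],
\]
where $\tau_K$ and $\tau_L$ are the branches, with leaf sets named so that $B(n_K,n_L)>0$.

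\begin{thm}\label{TropThm}
Let $\g$ be a skew-symmetric $N^+$-graded Lie algebra, let $\gamma\in G$ have initial data $\alpha$, and let $\theta$ be general. For generic constraints, all types in $\TT_\ww(\theta)$ are non-degenerate, and
\[
f^\gamma(\theta)=\sum_\ww\frac1{|\Aut(\ww)|}\sum_{\tau\in\TT_\ww(\theta)}\Mult(\tau).
\]
\end{thm}

\subsection{Proof of Theorem \ref{TropThm}}

Write the series of Lemma \ref{Universal} as $P_\theta=\sum_\ww P_{\theta,\ww}$, where $P_{\theta,\ww}$ collects the Lie monomials whose letters are $(\alpha_{n_s})_{s\in S}$ in some order. We fix $\ww$ and show that
\begin{equation}\label{Goal}
|\Aut(\ww)|\,P_{\theta,\ww}(\alpha)=\sum_{\tau\in\TT_\ww(\theta)}\Mult(\tau).
\end{equation}

Identify $\R^S$ with $\Hom(\Z^S,\R)$. For $J\subset S$, let $1_J\in\Z^S$ be the indicator vector, and write $z(J)=\sum_{s\in J}z_s$ for $z\in\R^S$. Define
\[
\iota:M_\R\to\R^S,\quad \iota x=(x(n_s))_{s\in S},\qquad\text{and}\qquad v_J=\iota p^*(n_J).
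\]
Thus $v_J(K)=B(n_K,n_J)$, and in particular $v_J(J)=0$.

\subsubsection{Polarization}

Take commuting variables $u_s$ with $u_s^2=0$, put $u_J=\prod_{s\in J}u_s$, and consider the Lie algebra
\[
\wt\g=\bigoplus_{\emptyset\neq J\subset S}\g_{n_J}u_J\ \subset\ \g\otimes\Q[u_s:s\in S]/(u_s^2:s\in S).
\]
Grade it by $\Z^S$, with $\g_{n_J}u_J$ in degree $1_J$. It is skew-symmetric for the pullback of $B$ under $1_J\mapsto n_J$, and $p^*(1_J)=v_J$. By Lemma \ref{Universal} there is an element $\wt\gamma\in\exp\wt\g$ with initial data $\wt\alpha=\sum_s\alpha_{n_s}u_s$. For $z\in\R^S$, write
\[
f^{\wt\gamma}(z)=\sum_JF_J(z)u_J.
\]
By construction, $F_{\{s\}}(v_{\{s\}})=\alpha_{n_s}$, and $F_J(v_J)=0$ for $|J|>1$.

\begin{lem}\label{Polar}
$F_S(\iota\theta)=|\Aut(\ww)|\,P_{\theta,\ww}(\alpha)$.
\end{lem}
\begin{proof}
We can also grade $\wt\g$ by $N$, with $\g_{n_J}u_J$ in degree $n_J$. Since $x(n_J)=(\iota x)(J)$, the factorization of $\wt\gamma$ at $x\in M_\R$ for this grading is its factorization at $\iota x$ for the first grading. Taking $x=p^*(n_J)$ shows that $\wt\gamma$ has initial data $\wt\alpha$ for both gradings. Taking $x=\theta$ then gives $f^{\wt\gamma}(\iota\theta)=P_\theta(\wt\alpha)$, where $\wt\alpha_n=\alpha_n\sum_{s:\,n_s=n}u_s$. For any weight vector $\ww'=(n'_{s'})_{s'\in S'}$ we have
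\[
P_{\theta,\ww'}(\wt\alpha)=P_{\theta,\ww'}(\alpha)\prod_{s'\in S'}\ \sum_{s:\,n_s=n'_{s'}}u_s.
\]
The coefficient of $u_S$ in the product counts the bijections $S'\to S$ which identify $\ww'$ with $\ww$. There are $|\Aut(\ww)|$ of these if $\ww'=\ww$, and none otherwise.
\end{proof}

\subsubsection{The cone of a type}\label{Cones}

To a type $\tau$ with leaf set $J\subset S$ we attach a cone $C_\tau\subset\R^S$. If $J=\{s\}$, let $C_\tau=\{z:z_s=0\}$. If $\tau$ has branches $\tau_1,\dots,\tau_k$, let
\begin{equation}\label{ConeDef}
C_\tau=\{z:\ z+rv_J\in C_{\tau_1}\cap\dots\cap C_{\tau_k}\text{ for some }r>0\}.
\end{equation}
The edge $E_s$ is parallel to $A_s$, so it lies in $\delta A_s$ exactly when its initial point does. By induction, there is a disk of type $\tau$ with $h(V_\infty)=x$ and $h(E_s)\subset\delta A_s$ for all $s\in J$ if and only if
\begin{equation}\label{Match}
\iota x-\delta c\in C_\tau.
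\end{equation}
Also by induction, $z(J)=0$ on $C_\tau$, and $C_\tau$ is cut out by finitely many rational linear equations and strict inequalities (eliminate $r$ from \eqref{ConeDef}).

Let $H=\{z:z(S)=0\}$. Choose a finite set $\Phi$ of nonzero rational linear forms on $H$ whose signs decide membership in $C_\tau$ for every $\tau$ with leaf set $S$. A \textbf{chamber} is a connected component of the subset of $H$ where no $\phi\in\Phi$ vanishes. Fix $\xi\in M_\R$ with $\xi(n_S)=1$, and put $b=c(S)\iota\xi-c\in H$. Our genericity condition is that $\phi(b)\neq0$ for all $\phi\in\Phi$. The linear map $c\mapsto b$ is onto $H$, so this excludes finitely many hyperplanes.

\begin{lem}\label{Chamber}
If $\theta(n_S)\neq0$, then $\TT_\ww(\theta)$ is empty. If $\theta(n_S)=0$, then there is a chamber $U$, with $\iota\theta$ in its closure, such that for every $z\in U$ the set $\TT_\ww(\theta)$ consists of the types $\tau$ with leaf set $S$ and $z\in C_\tau$.
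\end{lem}
\begin{proof}
Condition \eqref{Match} forces $x(n_S)=\delta c(S)$, and letting $\epsilon,\delta\to0$ gives the first claim.

Now let $\theta(n_S)=0$. The points with $x(n_S)=\delta c(S)$ are $x=x'+\delta c(S)\xi$ with $x'\in n_S^\perp$, and for these $\iota x-\delta c=\iota x'+\delta b$. Take $x'$ close to $\theta$ and $\delta>0$ small, and let $\phi\in\Phi$. If $\phi(\iota\theta)\neq0$, then $\phi(\iota x'+\delta b)$ has the sign of $\phi(\iota\theta)$. If $\phi(\iota\theta)=0$, then the rational form $\phi\circ\iota$ vanishes on all of $n_S^\perp$, because $\theta$ is general. In that case $\phi(\iota x'+\delta b)$ has the sign of $\phi(b)$. So all these points $\iota x'+\delta b$ lie in one chamber $U$, and they accumulate at $\iota\theta$. Each $C_\tau$ either contains $U$ or misses it, and by \eqref{Match} the former happens exactly when $\tau\in\TT_\ww(\theta)$.
\end{proof}

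\subsubsection{Summing the jumps along a ray}

Call $z\in\R^S$ \textbf{$J$-generic} if the space $\{m\in\Q^J:z(m)=0\}$ of rational relations among the coordinates $(z_s)_{s\in J}$ is exactly $\Q1_J$.

\begin{prop}\label{Flow}
Let $z$ be $J$-generic. Then the types $\tau$ with leaf set $J$ and $z\in C_\tau$ are non-degenerate, and the sum of their multiplicities is $F_J(z)$.
\end{prop}
\begin{proof}
We use induction on $|J|$. If $J=\{s\}$, then $F_J$ is constant on $\{z_s=0\}$ by \eqref{Triangular}, with value $\alpha_{n_s}$, as required.

Let $|J|>1$, and put $z^r=z+rv_J$ for $r\geq0$, so that $z^r(J)=0$. Call $r$ \emph{critical} if $z^r(K)=0$ for some $\emptyset\neq K\subsetneq J$. Note that $0$ is not critical. For a critical $r$, put $L=J\setminus K$ and $V=\{m\in\Q^J:z^r(m)=0\}$. An element of $V$ killed by $v_J$ is killed by $z$, so $V\cap\ker v_J=\Q1_J$. Since $1_K,1_L\in V$, it follows that
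\[
B(n_K,n_L)=v_J(K)\neq0\qquad\text{and}\qquad V=\Q1_K\oplus\Q1_L.
\]
Consequently $K$, $L$ and $J$ are the only nonempty subsets of $J$ on which $z^r$ vanishes, and $z^r$ is both $K$-generic and $L$-generic. Also $K$ determines $r$, so there are finitely many critical values. For each of them we name $K$ and $L$ so that $B(n_K,n_L)>0$.

By \eqref{ConeDef}, we have $z\in C_\tau$ exactly when, for some critical $r$, the type $\tau$ has just two branches, with leaf sets $K$ and $L$, and both of their cones contain $z^r$. By induction these types are non-degenerate, and their multiplicities add up to
\begin{equation}\label{Jumps}
\sum_{r\text{ critical}}[F_K(z^r),F_L(z^r)].
\end{equation}

On the other hand, $F_J(z^r)$ is locally constant away from the critical values, by \eqref{Triangular}. Let $r$ be critical, and apply Lemma \ref{Local}(1) to $y=z^r$ and $x=z^{r+\eta}$, with $\eta>0$ small. Then $x(K)>0>x(L)$. So among the subsets of $J$, only $K$ can occur in $Y^+$, only $L$ in $Y^-$, and only $J$ in $f^{\wt\gamma}(x)$. By BCH, the coefficients of $u_K$ in $Y^+$ and of $u_L$ in $Y^-$ are $F_K(z^r)$ and $F_L(z^r)$, and
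\[
F_J(z^r)=F_J(z^{r+\eta})+\tfrac12[F_K(z^r),F_L(z^r)].
\]
The same holds for $z^{r-\eta}$ with $K$ and $L$ exchanged. Hence
\[
F_J(z^{r-\eta})-F_J(z^{r+\eta})=[F_K(z^r),F_L(z^r)].
\]
Finally, for large $r$, Lemma \ref{Local}(2) gives $F_J(z^r)=F_J(v_J+z/r)=F_J(v_J)=0$. So \eqref{Jumps} telescopes to $F_J(z)$.
\end{proof}

\subsubsection{Conclusion}

If $\theta(n_S)\neq0$, then $F_S(\iota\theta)=0$, and both sides of \eqref{Goal} vanish by Lemmas \ref{Polar} and \ref{Chamber}. Suppose that $\theta(n_S)=0$. The $S$-generic points are dense in $H$, so we can choose one, $z$, in the chamber $U$ and as close to $\iota\theta$ as we like. As $\theta$ is general, each $m\in\Z^S$ killed by $\iota\theta$ has $\sum_sm_sn_s\in\Q n_S$, and so pairs to zero with $1_S$. Lemma \ref{Local}(2) therefore gives $F_S(\iota\theta)=F_S(z)$. Combining this with Lemma \ref{Polar}, Proposition \ref{Flow} and Lemma \ref{Chamber}, we find that the types in $\TT_\ww(\theta)$ are non-degenerate and that
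\[
|\Aut(\ww)|\,P_{\theta,\ww}(\alpha)=F_S(\iota\theta)=F_S(z)=\sum_{\tau\in\TT_\ww(\theta)}\Mult(\tau).
\]
This is \eqref{Goal}. Dividing by $|\Aut(\ww)|$ and summing over $\ww$ proves Theorem \ref{TropThm}. \qed

\subsection{The Main Theorem}\label{MainSect}

Let $\ww=(w_se_{i_s})_{s\in S}$. An element $\wh\tau\in\wh\TT_\ww(\theta)$ is a type $\tau\in\TT_\ww(\theta)$ with a \textbf{ribbon structure}, that is, a cyclic order $(E_K,E_L,E_{K\sqcup L})$ at each trivalent vertex. Its sign $\nu(\wh\tau)$ is the product over these vertices of the signs of $B(n_K,n_L)$. Listing $K$ before $L$ at every vertex orders $S$ as $s_1,\dots,s_l$, and
\[
\Flag(\wh\tau)=\kappa_{i_{s_1}}^{w_{s_1}}\cdots\kappa_{i_{s_l}}^{w_{s_l}}.
\]
This is a space of composition series, because iterated Hall products parametrize flags \cite[Lem.\ 4.4]{Bri12}. As in \cite[\S4.5]{CM}, the terms of Theorem \ref{Main} are read in an associative algebra containing $\g^{\ii}$ as a Lie subalgebra:
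\begin{equation}\label{FlagProd}
\II^{\ii}\bigl(R_\ww\Flag(\wh\tau)\bigr)=\II^{\ii}\bigl(R_{w_{s_1}}\kappa_{i_{s_1}}^{w_{s_1}}\bigr)\cdots\II^{\ii}\bigl(R_{w_{s_l}}\kappa_{i_{s_l}}^{w_{s_l}}\bigr).
\end{equation}
Any such algebra will do. When $\II^{\ii}$ is the restriction of an algebra homomorphism, as it is for $\II_t$, this product is the value of that homomorphism on $R_\ww\Flag(\wh\tau)$.

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Lemma \ref{ScatFactor} to a diagram equivalent to $\DD^{\ii}$ with incoming walls \eqref{Incoming}. By Theorem \ref{BriThm}, the resulting $\gamma$ satisfies $f^\gamma(\theta)=\II^{\ii}(\log1_{\sst}(\theta))$. By \eqref{Dilog}, its initial data has $\alpha_{ke_i}=\II^{\ii}(R_k\kappa_i^k)$, and all other $\alpha_n$ are zero. So only weight vectors of the form $(w_se_{i_s})_{s\in S}$ contribute in Theorem \ref{TropThm}.

Now expand each bracket in $\Mult(\tau)$ as $XY-YX$. Choosing one of the two terms at every vertex is the same as choosing a ribbon structure $\wh\tau$ on $\tau$, and the resulting monomial is $\nu(\wh\tau)$ times \eqref{FlagProd}.
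\end{proof}

\begin{rmk}
By \eqref{Goal}, the contribution of each $\ww$ is separately independent of the generic constraints. Genteelness was used only to evaluate $\alpha$. For an arbitrary potential, Lemma \ref{ScatFactor} and Theorem \ref{TropThm} still express the DT-invariants through the $\alpha_n$, which are the attractor invariants. This is a tropical form of the flow tree formula \cite[Thm.\ 1.2]{AB22}.
\end{rmk}

\begin{eg}
To illustrate the sign conventions, take the quiver $1\to2$ and $\ww=(e_1,e_2)$. Here $\iota$ is the identity, $B(e_2,e_1)=1$ and $v_S=(-1,1)$. The only type has $C_\tau=\R_{>0}(1,-1)$, and its multiplicity is the image under $\II^{\ii}$ of $(q-1)^{-2}(\kappa_2\kappa_1-\kappa_1\kappa_2)$. The split extensions cancel, leaving the class of the stacky point of $\MM$ given by $\C\xrightarrow{\sim}\C$. For $\theta=(1,-1)$ this is indeed the only semistable representation of dimension vector $(1,1)$, and for $\theta=(-1,1)$ there is none.
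\end{eg}

\begin{thebibliography}{GHKK18}

\bibitem[AB22]{AB22}
H.~Arg\"uz and P.~Bousseau, \emph{The flow tree formula for Donaldson-Thomas invariants of quivers with potentials}, Compos. Math. \textbf{158} (2022); arXiv:2102.11200.

\bibitem[AB23]{AB23}
H.~Arg\"uz and P.~Bousseau, \emph{Quivers, flow trees, and log curves}, arXiv:2302.02068.

\bibitem[AP19]{AP}
S.~Alexandrov and B.~Pioline, \emph{Attractor flow trees, BPS indices and quivers}, Adv. Theor. Math. Phys. \textbf{23} (2019); arXiv:1804.06928.

\bibitem[Bri12]{Bri12}
T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. \textbf{229} (2012).

\bibitem[Bri17]{Bri17}
T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. \textbf{4} (2017); arXiv:1603.00416.

\bibitem[CM20]{CM}
M.-W.~Cheung and T.~Mandel, \emph{Donaldson-Thomas invariants from tropical disks}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1902.05393.

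\bibitem[CPS24]{CPS}
M.~Carl, M.~Pumperla, and B.~Siebert, \emph{A tropical view on Landau-Ginzburg models}, Acta Math. Sin. (Engl. Ser.) \textbf{40} (2024).

\bibitem[DM11]{DM}
F.~Denef and G.~Moore, \emph{Split states, entropy enigmas, holes and halos}, J. High Energy Phys. (2011), no.~11, 129.

\bibitem[FS15]{FS}
S.~A.~Filippini and J.~Stoppa, \emph{Block-G\"ottsche invariants from wall-crossing}, Compos. Math. \textbf{151} (2015).

\bibitem[GHKK18]{GHKK}
M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[GPS10]{GPS}
M.~Gross, R.~Pandharipande, and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010); arXiv:0902.0779.

\bibitem[Joy08]{Joy}
D.~Joyce, \emph{Configurations in abelian categories. IV. Invariants and changing stability conditions}, Adv. Math. \textbf{217} (2008).

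\bibitem[KS14]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson-Thomas invariants, integrable systems and mirror symmetry}, in: Homological mirror symmetry and tropical geometry, Springer, 2014; arXiv:1303.3253.

\bibitem[LMY19]{LMY}
N.~C.~Leung, Z.~N.~Ma, and M.~B.~Young, \emph{Refined scattering diagrams and theta functions from asymptotic analysis of Maurer-Cartan equations}, arXiv:1902.05765.

\bibitem[Man15]{Man}
T.~Mandel, \emph{Scattering diagrams, theta functions, and refined tropical curve counts}, arXiv:1503.06183.

\bibitem[Moz21]{Moz}
S.~Mozgovoy, \emph{Operadic approach to wall-crossing}, arXiv:2101.07636.

\end{thebibliography}

\end{document}
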